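# A short proof of the sharp Sobolev estimates for the kick-forced generalised Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Boritchev's sharp small-viscosity bounds for the $W^{m,p}$ norms of solutions of the randomly kicked generalised Burgers equation. All upper bounds come from one linear heat-kernel estimate, iterated in the algebra $W^{1,1}$. All lower bounds then follow from the energy balance by the Cauchy–Schwarz inequality. The proof uses neither the Gagliardo–Nirenberg inequalities nor higher-order energy estimates. It also gives the upper bound for $p=1$, $m\ge2$, which the original theorem left open.

## 1. The theorem

Let $S^1=\mathbb R/\mathbb Z$. Write $|g|_p$ for the norm in $L^p(S^1)$. For integers $m\ge0$ and $1\le p\le\infty$, put
$$
|g|_{m,p}=|g^{(m)}|_p,\qquad \gamma(m,p)=\max(0,\,m-1/p).
$$
Consider the equation
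$$
u_t+f(u)_x=\nu u_{xx}+\sum_{k\ge1}\delta(t-k)\,\zeta_k(x),\qquad u(0)=u_0,\qquad 0<\nu\le1, \tag{1}
$$
under the following assumptions.

* The flux $f$ is smooth, $f''\ge\sigma>0$, and each derivative of $f$ grows at most polynomially.
* The initial condition $u_0$ is a smooth function on $S^1$ with zero space average.
* The kicks $\zeta_k$ are independent copies of a random smooth function $\zeta$ with zero space average, such that
$$
\mathbb E\zeta=0,\qquad I:=\mathbb E|\zeta|_2^2>0,\qquad \mathbb E|\zeta|_{m,2}^n<\infty\quad\text{for all } m,n\ge0.
$$

Equation (1) means that $u$ solves $u_t+f(u)_x=\nu u_{xx}$ on each interval $[k-1,k)$, and that $u(k)=u(k^-)+\zeta_k$.

As in [B1], we take classical well-posedness as given. For smooth periodic data, the unforced equation has a unique solution that is smooth on $[0,\infty)\times S^1$, and this solution depends continuously on the data (see [KL, Chapter 5]). This defines $u$, and it is the only result about the equation that we quote. The space average of $u(t)$ is zero for all $t$.

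**Theorem.** *Let $m\ge0$, $1\le p\le\infty$ and $\gamma=\gamma(m,p)$. For all $n\ge1$ and all integers $k\ge1$,*
$$
\Big(\mathbb E\sup_{k\le t<k+1}|u(t)|_{m,p}^n\Big)^{1/n}\le C(m,n)\,\nu^{-\gamma}. \tag{U}
$$
*For all $n\ge2$, $t\ge1$ and $T\ge T_0:=4+2/(\sigma^2I)$,*
$$
\Big(\frac1T\int_t^{t+T}\mathbb E|u(s)|_{m,p}^n\,ds\Big)^{1/n}\ge c(m)\,\nu^{-\gamma}. \tag{L}
$$
*The constants are positive. Apart from the indicated parameters, they depend only on $f$ and on the law of $\zeta$. In particular they do not depend on $\nu$, $u_0$ or $p$.*

## 2. Previous results and what is new

Building on methods of Kuksin, Biryuk [Bi] proved sharp $H^m$ bounds for the unforced equation. For equation (1), the theorem is due to Boritchev [B1, Theorem 7.1 of the arXiv version]. His statement assumes exponential moments of the kicks, takes $k,t\ge2$, and excludes the case $p=1$, $m\ge2$ from (U).

His later theorems for the white-forced equation [B2] and the unforced equation [B3] exclude the same case. The white-forced theory is developed further in the book of Boritchev and Kuksin [BK]. Kuksin's synopsis of that book [Ku, §2] gives the most streamlined account of the argument that I know. It records in a footnote that sharpness for $p=1$ is unknown.

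These proofs follow a common scheme.

1. The Oleinik–Kruzhkov maximum principle bounds $|u_x|_1$.
2. The nonlinear term in the $H^m$ energy identity is estimated by the Hölder and Gagliardo–Nirenberg inequalities.
3. A further Gagliardo–Nirenberg inequality gives a nonlinear differential inequality for the $H^m$ norm, from which the $H^m$ upper bound is extracted.
4. The other upper bounds follow by interpolation, with different choices for different ranges of $(m,p)$.
5. The energy balance gives the lower bound in $H^1$.
6. The other lower bounds follow by more interpolation. In [B1] there are separate arguments for $m=0$ and for $m=1$, $p<2$.

We keep steps 1 and 5, and include their short proofs. There are two simplifications.

**Steps 2–4 are replaced by one linear estimate** (Lemma 2). The norm controlled in step 1 is an algebra norm. If we stay in this norm, the nonlinear terms are bounded simply by multiplying bounds already known. This proves the previously excluded case $p=1$ directly, and all other exponents follow at once.

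**Step 6 is replaced by four one-line inequalities** of the form $X^2\le VW$. No interpolation theorem and no further dynamical argument is needed.

Besides the case $p=1$, the proof gives constants that are uniform in $p$. It also gives the pathwise bound (9), which involves only the most recent kick.

The analytic tool in Lemma 2, Duhamel's formula with the weight $\sqrt t$, is classical; see Kato [Ka]. The closest precedent is Bianchini and Bressan [BB, §2]. They scale out the viscosity and use this tool to bound $u_{xx}$ and $u_{xxx}$ in $L^1$ for unforced systems with small total variation. Here we need derivatives of every order, large data, kicks and polynomial control of the constants. The algebra formulation handles all of these in one induction, which we prove in full. To my knowledge, this route to the theorem is new.

## 3. The one-sided bound

Suppose that $g\in C^1(S^1)$ vanishes somewhere, as it does if it has zero average. Integrating $g'$ along both arcs from a zero of $g$ gives the first inequality below. Applying it to $g^2$ gives the second:
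$$
|g|_\infty\le\tfrac12|g'|_1,\qquad |g|_\infty^2\le\int_{S^1}|g|\,|g'|. \tag{2}
$$
Put $M(t)=\max_x u_x(t,x)\ge0$. Since $u$ and $u_x$ have zero average,
$$
|u|_\infty\le\tfrac12|u_x|_1=\int_{S^1}(u_x)^+\le M. \tag{3}
$$

**Lemma 1** (after Oleinik [O] and Kruzhkov). *For every integer $k\ge1$, we have $M(k^-)\le1/\sigma$ and*
$$
M(t)\le 2/\sigma+|\zeta_k|_{1,\infty}\qquad\text{for } k-\tfrac12\le t<k+1.
$$

*Proof.* On an interval $[j,j+1)$ with integer $j\ge0$, the function $v=u_x$ satisfies
$$
v_t=\nu v_{xx}-f'(u)v_x-f''(u)v^2,
$$
and $M$ is locally Lipschitz. Let $t\in(j,j+1)$ be a point where $M$ is differentiable, and let $x$ maximise $v(t,\cdot)$. The nonnegative function $M(\cdot)-v(\cdot,x)$ vanishes at $t$, so
$$
M'(t)=v_t(t,x)\le-\sigma M(t)^2.
$$
Thus $M$ is nonincreasing on $[j,j+1)$, and $(1/M)'\ge\sigma$ almost everywhere while $M>0$. Hence $M(t)\le1/(\sigma(t-j))$.

Taking $j=k-1$ gives the claims before time $k$. At time $k$ the function $M$ increases by at most $|\zeta_k|_{1,\infty}$, and it is nonincreasing on $[k,k+1)$. ∎

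## 4. The upper bounds

For smooth functions on $S^1$, with any average, set
$$
\|g\|=|g|_\infty+|g'|_1,\qquad D=\nu\,\partial_x .
$$
This norm is translation invariant, and the Leibniz rule gives
$$
\|g_1g_2\|\le\|g_1\|\,\|g_2\|. \tag{4}
$$
Let $G_\tau(y)=(4\pi\tau)^{-1/2}e^{-y^2/(4\tau)}$. The heat semigroup $P_\tau=e^{\tau D^2}$ satisfies
$$
P_\tau g(x)=\int_{\mathbb R}G_\tau(y)\,g(x-\nu y)\,dy,\qquad
DP_\tau g(x)=\int_{\mathbb R}G_\tau'(y)\,g(x-\nu y)\,dy .
$$
Since $\int G_\tau=1$ and $\int|G_\tau'|=2G_\tau(0)=(\pi\tau)^{-1/2}$, we get
$$
\|P_\tau g\|\le\|g\|,\qquad \|DP_\tau g\|\le\frac{\|g\|}{\sqrt{\pi\tau}}. \tag{5}
$$

Fix an integer $k\ge1$ and a realisation of the kicks. Put
$$
J_m=[\,k-2^{-m-1},\,k+1),\qquad Z_m=1+|\zeta_k|_{m+1,\infty}.
$$
The intervals $J_m$ decrease with $m$, and the only kick they contain is $\zeta_k$. By (2), the sequence $Z_m$ is nondecreasing and $\|D^m\zeta_k\|\le2Z_m$.

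**Lemma 2.** *For each $m\ge0$ there are constants $C_m,N_m$, depending only on $m$ and $f$, such that*
$$
\|D^mu(t)\|\le C_mZ_m^{N_m}\qquad\text{for all } t\in J_m .
$$

*Proof.* By (3) we have $\|u\|\le3M$, so the case $m=0$ follows from Lemma 1. Also, for every $j$,
$$
\|f^{(j)}(u)\|\le|f^{(j)}(u)|_\infty+|f^{(j+1)}(u)|_\infty\,|u_x|_1 .
$$
By the growth assumption on $f$, this is bounded on $J_0$ by a polynomial in $Z_0$.

Let $m\ge1$, and assume the lemma for all smaller indices. The chain and Leibniz rules give
$$
D^mf(u)=f'(u)\,D^mu+R .
$$
Here $R$ is a polynomial in $f''(u),\dots,f^{(m)}(u)$ and $Du,\dots,D^{m-1}u$ whose coefficients depend only on $m$. (For $m=1$ it is zero.) By (4) and the induction hypothesis, there is a number $A=CZ_m^N\ge2^m$, with $C,N$ depending only on $m$ and $f$, such that on $J_{m-1}$
$$
\|D^{m-1}u\|\le A,\qquad \|D^mf(u)\|\le A\|D^mu\|+A,\qquad \|D^m\zeta_k\|\le A. \tag{6}
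$$

Fix $t\in J_m$, and put $h=(4A)^{-2}$ and $s=t-\nu h$. Since $\nu h\le2^{-m-1}$, we have $[s,t]\subset J_{m-1}$. The function $U(\tau)=u(s+\nu\tau)$, $0\le\tau\le h$, solves
$$
U_\tau=D^2U-Df(U),
$$
except that it jumps by $\zeta_k$ at time $\kappa=(k-s)/\nu$ if $0<\kappa\le h$. Applying $D^m$ to Duhamel's formula gives
$$
D^mU(\tau)=DP_\tau D^{m-1}U(0)-\int_0^\tau DP_{\tau-r}\,D^mf(U(r))\,dr+\mathbf 1_{\{0<\kappa\le\tau\}}\,P_{\tau-\kappa}D^m\zeta_k. \tag{7}
$$
Let
$$
Y=\sup_{0<\tau\le h}\sqrt\tau\,\|D^mU(\tau)\|.
$$
This is finite because $U$ is piecewise smooth. Using (5), (6) and $\int_0^\tau\frac{dr}{\sqrt{r(\tau-r)}}=\pi$ in (7), we obtain
$$
\begin{aligned}
\|D^mU(\tau)\|
&\le\frac A{\sqrt{\pi\tau}}+\int_0^\tau\frac{AY/\sqrt r+A}{\sqrt{\pi(\tau-r)}}\,dr+A\\
&=\frac A{\sqrt{\pi\tau}}+\sqrt\pi\,AY+2A\sqrt{\frac\tau\pi}+A .
\end{aligned} \tag{8}
$$
Multiply by $\sqrt\tau$ and use $\sqrt\tau\le1/(4A)\le1$. This gives
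$$
Y\le\frac{\sqrt\pi}4\,Y+\Big(\frac3{\sqrt\pi}+1\Big)A\le\frac Y2+3A .
$$
Hence $Y\le6A$, and
$$
\|D^mu(t)\|=\|D^mU(h)\|\le Y/\sqrt h\le24A^2 .
$$
This completes the induction. ∎

**Proof of (U).** For $m=0$ we have $|u|_p\le\|u\|$. For $m\ge1$, the definition of the norm gives
$$
|u|_{m,1}\le\nu^{1-m}\|D^{m-1}u\|,\qquad |u|_{m,\infty}\le\nu^{-m}\|D^mu\| .
$$
Since $|g|_p\le|g|_1^{1/p}|g|_\infty^{1-1/p}$, Lemma 2 yields, for all $m\ge0$ and $1\le p\le\infty$,
$$
\sup_{k\le t<k+1}|u(t)|_{m,p}\le C\,\big(1+|\zeta_k|_{m+1,\infty}\big)^{N}\,\nu^{-\gamma(m,p)}, \tag{9}
$$
where $C,N$ depend only on $m$ and $f$. By (2) we have $|\zeta_k|_{m+1,\infty}\le|\zeta_k|_{m+2,2}$. All moments of this variable are finite and independent of $k$, so taking moments in (9) proves (U). ∎

## 5. The lower bounds

By Jensen's inequality it suffices to prove (L) for $n=2$. Fix $t\ge1$ and $T\ge T_0$. Define normalised norms, and an average for nonnegative processes $X$, by
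$$
X_{m,p}(s)=\nu^{\gamma(m,p)}|u(s)|_{m,p},\qquad
[X]=\Big(\frac1T\int_t^{t+T}\mathbb EX(s)^2\,ds\Big)^{1/2}.
$$
We must show that $[X_{m,p}]\ge c(m)$. By (U) and Lemma 1, we already know that
$$
[X_{m,p}]\le C(m),\qquad [M]\le C. \tag{10}
$$

**The energy balance.** Between kicks,
$$
\frac d{ds}|u|_2^2=-2\nu|u_x|_2^2=-2X_{1,2}^2,
$$
because $uf'(u)u_x$ is the $x$-derivative of a periodic function.

The function $u(k^-)$ is independent of $\zeta_k$, and $|u(k^-)|_2\le1/\sigma$ by (3) and Lemma 1. Since $\mathbb E\zeta_k=0$, each kick raises $\mathbb E|u|_2^2$ by exactly $I$. In particular, $\mathbb E|u(s)|_2^2\le\sigma^{-2}+I$ for all $s\ge1$.

The interval $(t,t+T]$ contains at least $T-1$ kicks. Therefore
$$
2T\,[X_{1,2}]^2\ \ge\ (T-1)I-\mathbb E|u(t+T)|_2^2\ \ge\ (T-2)I-\sigma^{-2}\ \ge\ TI/2,
$$
where the last step uses $T\ge T_0$. Thus
$$
[X_{1,2}]^2\ge I/4. \tag{11}
$$

**From one norm to all norms.** Let $1/p+1/q=1$. At every time and for every realisation,
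$$
\begin{aligned}
\text{(a)}\qquad X_{1,2}^2&\le X_{1,p}\cdot X_{1,q},\\
\text{(b)}\qquad X_{m,\infty}^2&\le X_{m+1,p}\cdot X_{m,q}\qquad(m\ge1),\\
\text{(c)}\qquad X_{1,2}^2&\le X_{0,\infty}\cdot X_{2,1},\\
\text{(d)}\qquad X_{0,\infty}^2&\le X_{0,p}\cdot 2M .
\end{aligned}
$$
In each line the two sides carry the same power of $\nu$, namely $1$, $2m$, $1$ and $0$ respectively. The inequalities are proved as follows.

* (a) is Hölder's inequality.
* (b) is the second inequality in (2) for $g=\partial_x^mu$, followed by Hölder's inequality.
* (c) follows from $\int u_x^2=-\int uu_{xx}$.
* For (d), note that $|u|u_x=(u|u|/2)_x$ has integral zero. So (2) gives
$$
|u|_\infty^2\le\int|u|\,|u_x|=2\int|u|\,(u_x)^+\le2M|u|_1\le2M|u|_p .
$$

Each line has the form $X^2\le V\cdot W$, which implies $[X]^2\le[V]\,[W]$ by the Cauchy–Schwarz inequality. In each line, $[W]$ is bounded above by (10). So a positive lower bound for $[X]$ gives a positive lower bound for $[V]$.

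Start from (11). Then (a) bounds $[X_{1,p}]$ from below for every $p\in[1,\infty]$. By induction on $m$, (b) does the same for $[X_{m,p}]$ with $m\ge2$. Finally, (c) bounds $[X_{0,\infty}]$ from below, and then (d) bounds $[X_{0,p}]$ from below for every $p$.

The resulting constants depend only on $m$, $f$ and the law of $\zeta$. This proves (L) and completes the proof of the theorem. ∎
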